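\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\ov}{\overline}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sol}{\mathbb{S}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Fq}{{\mathbb{F}_q}}
\newcommand{\Zpn}{{\mathbb{Z}_p^{\mathbb{N}}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\ol}{\mathcal O}
\newcommand{\n}{\mathfrak n}
\newcommand{\lie}{\mathfrak g}
\newcommand{\ri}{\rightarrow}
\newcommand{\g}{\gamma}
\renewcommand{\k}{\kappa}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
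\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{rem}[defin]{Remark}
\newtheorem{thm}[defin]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Mazur's conjecture ...]{Mazur's conjecture for elliptic curves over function fields of large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Fp(t)$ be an elliptic curve with multiplicative reduction at $\infty$ and $\F_1$ a $\Zp$-extension
unramified outside $\infty$ with first layer $y^p-y=t$. Assume that $p$ is large with respect to the height of $E$
and that $E$ is not isogenous to its pull-back by a reflection $t\mapsto a-t$. We prove that $Sel_E(\F_1)_p$ is
cotorsion, with $\mu=0$ and $\lambda$ bounded independently of $p$, that $E$ acquires no new point in $\F_1$
and that $L(E,\chi,1)\neq 0$ for every nontrivial character $\chi$ of the tower. Nothing is assumed about the
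Selmer group over the base field. The theorem extends to other function fields and to $\Z_p^d$-extensions.
The proof turns Selmer classes into solutions of a linear system whose coefficients are exponential periods,
and then uses differential Galois theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some motivation} Mazur conjectured in \cite{Maz} that the Mordell-Weil group of an elliptic curve with
ordinary reduction at $p$ remains finitely generated over the cyclotomic $\Zp$-extension, and that its Selmer group
is cotorsion there. Over $\Q$ this is a theorem of Kato \cite{Kat}. It rests on Rohrlich's result \cite{Ro1} that
almost all twisted values $L(E,\chi,1)$ are nonzero, which neither a control theorem nor a Main Conjecture can supply.

Bandini and Longhi \cite{BL} began the algebraic Iwasawa theory of a non-isotrivial elliptic curve $E$ over a global
field $F$ of characteristic $p$, in $\Z_p^d$-extensions $\F_d/F$ ramified at places of split multiplicative reduction.
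They showed that $Sel_E(\F_d)_p$ is cofinitely generated. They obtained cotorsion modules, and the finite generation
of $E(\F_1)$, when a suitable Selmer group over $F$ is finite. We study what happens without that hypothesis.

\subsection{Earlier results}

\subsubsection{The extensions}\label{ext} Let $F=\Fp(t)$. For $i$ prime to $p$ the equation
$Frob({\bf y})-{\bf y}=[t^i]$ in Witt vectors defines a $\Zp$-extension $\F^{(i)}/F$, unramified outside $\infty$,
with first layer $y^p-y=t^i$. The $\F^{(i)}$ generate the cyclotomic $\Zpn$-extension attached to the Carlitz module
for $\Fp[1/t]$ and the prime $1/t$. A character of order $p^n$ of $\F^{(i)}/F$ has conductor of degree greater than
$p^{n-1}$. So the number of its Galois conjugates is only logarithmic in the norm of the conductor, and Rohrlich's
averaging argument is not available.

\subsubsection{Selmer groups and $L$-functions} Over the constant $\Zp$-extension the Selmer group is always cotorsion
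\cite{OT}. For ramified extensions, Tan proved a general control theorem \cite{Ta1} and constructed a $p$-adic
$L$-function \cite{Ta2}. Tan, Trihan and Tsoi \cite{TTT} proved the Main Conjecture for semistable $E$ under a
hypothesis on $\mu$-invariants. For semistable $E$ the Selmer group is cotorsion exactly when the $p$-adic
$L$-function is nonzero \cite{Ta2}, but these results do not decide when this happens.

It does not always happen. Ranks are unbounded in certain anticyclotomic towers \cite{Br}, and Pries and Ulmer
\cite[section 2]{PU} found many vanishing twists by Artin-Schreier-Witt characters which are inverted by a power of
Frobenius. In both cases a symmetry produces a root number $-1$. For bounds on ranks in towers of degree prime to the
characteristic, under hypotheses of large monodromy, see \cite{El}.

\subsection{The present work} We show that, for large $p$, such symmetries are the only obstruction.
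Write $\Delta$ and $\n$ for the minimal discriminant and the conductor of $E$, and $F_n$ for the $n$-th layer of a
$\Zp$-extension.

\begin{thm}\label{ThmIntr}
For every $B$ there are constants $p_0$ and $\lambda_0$ with the following property. Let $p\ge p_0$ and let $E$ be an
elliptic curve over $F=\Fp(t)$ with $\deg\Delta\le B$ and multiplicative reduction at $\infty$. Let $\F_1/F$ be any
$\Zp$-extension unramified outside $\infty$ with first layer $y^p-y=t$.
\begin{itemize}
\item[{\bf 1.}] Assume that $E$ is not isogenous over $\ov{\mathbb F}_p(t)$ to its pull-back by $t\mapsto a-t$, for any
$a\in\ov{\mathbb F}_p$. Then $Sel_E(\F_1)_p$ is cotorsion, with $\mu=0$ and $\lambda\le\lambda_0$. Moreover
\[ E(\F_1)=E(F)\ ,\qquad E(\ov{\mathbb F}_p\F_1)=E(\ov{\mathbb F}_pF)\ ,\]
and $L(E,\chi,1)\neq0$ for every nontrivial finite order character $\chi$ of $Gal(\F_1/F)$.
\item[{\bf 2.}] Without that assumption, the corank of $Sel_E(F_n)_p$ exceeds that of $Sel_E(F)_p$ by at most $p^n-1$.
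\end{itemize}
\end{thm}

The bound in part {\bf 2} is attained (section \ref{example}). Theorem \ref{ThmIntr} is a special case of
Theorem \ref{Main}, which allows a base curve of any genus and more general first layers. Here is another consequence.

\begin{thm}\label{ThmIntr2}
Fix $B$ and $d$, and let $p$ be large in terms of them. Let $E/\Fp(t)$ have multiplicative reduction at $\infty$,
$\deg\Delta\le B$ and $\deg\n\ge 300d^2$. Assume that $j(E)$ has a pole of odd prime degree $l>d$ and no other pole of
degree divisible by $l$. Put $\F_d:=\F^{(1)}\cdots\F^{(d)}$. Then $E(\F_d)=E(F)$, and $L(E,\chi,1)\ne0$ for every
nontrivial finite order character $\chi$ of $Gal(\F_d/F)\simeq\Z_p^d$.
\end{thm}

Over $\Q$, the vanishing of $\mu$ for all but finitely many $p$ is the subject of the recent preprint \cite{Gr}.
Our method is specific to function fields. Modulo $(p,T^p)$ the universal character of $\F_1/F$ is described by the
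exponential $e^{Ty}$. Through Manin's map, a class in $Sel_E(F_n)_p[p]$ which generates a Jordan block of length $N$
gives a solution modulo $T^N$ of a square linear system whose size does not depend on $p$. As $p$ and $N$ tend to
infinity, the coefficients become complex exponential periods $\int e^{-Tt}\,dt\wedge\omega$ of an elliptic surface.
Their differential Galois group is large, and this forces the determinant to be nonzero.

The use of Manin's map \cite{Man} for $p$-descent is due to Voloch \cite{Vo}; see also \cite{Ul} and \cite{BV}.
The description of cohomology by locally solvable inhomogeneous Picard-Fuchs equations goes back to Stiller \cite{St}.
Our determination of the Galois group follows the methods of Katz \cite{Ka2}.

\begin{rem}
{\em The constants are obtained by an ultraproduct argument and we do not make them explicit. We say nothing about
small $p$, about ramified places of good reduction, or about finite generation over a whole $\Zpn$-extension.}
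\end{rem}

\subsection{Structure of this paper} Section \ref{SecSel} fixes notations and recalls the Picard-Fuchs operator and
Manin's map. In section \ref{SecP} we derive the linear equations satisfied by Selmer classes. Section \ref{SecZero}
studies the corresponding equations over $\C$. In section \ref{SecMain} we connect the two and prove the theorems.

\section{Selmer groups and Manin's map}\label{SecSel}

\subsection{Notations}

\subsubsection{Triples} A {\em triple} $(C,E,f)$ over $\Fq$ or $\C$ consists of a smooth projective geometrically
connected curve $C$, an elliptic curve $E$ over its function field $F$ and a nonconstant $f\in F$ such that $E$ has
multiplicative reduction at every pole of $f$.

Let $k$ be the algebraic closure of the ground field and $K:=kF$. Points of $C$ will be $k$-points. For a point $v$ we
let $\ol_v\subset K_v$ be the completions and $\tau$ a uniformizer. Let $g$ be the genus of $C$, $\Sigma$ the set of poles
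of $f$, $n_v$ the order of the pole $v$ and $U:=C_k-\Sigma$.

For $q=p^r$, the triple has {\em size at most} $B$ if $r$, $g$, $\deg\Delta$ and $\deg f$ are at most $B$.
{\em In characteristic $p$ we always assume that the size is at most $B$ and that $p$ is large in terms of $B$.}
The letter $c$ denotes constants depending only on $B$. In particular $p$ divides none of the $n_v$ and none of the
nonzero $\ord_v\Delta$, and $dj(E)\neq0$. We write $\varphi$ for the $p$-th power map of $k$, $\Car$ for the Cartier
operator, and $(C_i,E_i,f_i)$ for the triple obtained by applying $\varphi^i$ to all coefficients.

\begin{defin}\label{defsym}
Let $(C,E,f)$ and $(C',E',f')$ be triples. An irreducible curve $Z\subset C_k\times C'_k$ dominating both factors
{\em links} them if the pull-backs of $E$ and $E'$ are isogenous over $k(Z)$. The triples are {\em opposite} if,
for some $a\in k$, they are linked by a component of the curve $f(x)+f'(x')=a$.

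A triple is {\em admissible} if
\begin{itemize}
\item[(i)] no component of $f(x)=f(x')$ other than the diagonal links it to itself;
\item[(ii)] either $\deg f=1$ or $\deg\n\ge300(\deg f)^2$.
\end{itemize}
A triple over $\Fq$ is {\em asymmetric} if it is not opposite to any $(C_i,E_i,f_i)$, $0\le i<r$.
\end{defin}

Every triple with $\deg f=1$ is admissible. Adding a constant to $f$ affects neither property.

\subsubsection{Line bundles}\label{bundles} Let $\LL$ be the Lie algebra of the N\'eron model of $E$ over $C_k$, and
$\NN:=\LL^{-1}\otimes\Omega^1_C$. As $\deg\LL=-\deg\Delta/12<0$, one has $H^0(\LL)=H^1(\NN)=0$. We put
\[ \delta:=\dim H^1(\LL)=\deg\Delta/12+g-1\ .\]
We write $\LL_v,\NN_v$ for completed stalks and $\LL_K,\NN_K,\NN_{K_v}$ for spaces of meromorphic sections.

If $v$ is a point of additive reduction, $E$ becomes semistable over $K'_v:=K_v(\tau^{1/12})$. The corresponding
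lattices $\LL_v'$ and $\NN'_v$ are generated by $\tau^{-\rho/12}\LL_v$ and $\tau^{(\rho-11)/12}\NN_v$ for some
$0\le\rho\le10$. Hence $\LL_v$ and $\NN_v$ are the Galois invariants of $\LL'_v$ and $\NN'_v$. The projector
$\frac1{12}Tr$ will reduce local statements to the semistable case.

\subsubsection{Selmer groups} For $L/F$ finite separable, $Sel_E(L)_p\subset H^1_{fl}(L,E[p^\infty])$ is the group
of classes which die in every $H^1(L_w,E)$. For infinite extensions we take the direct limit. The Tate module
$T_pSel_E(L)_p$ is a free $\Zp$-module of finite rank, and its reduction modulo $p$ embeds in $Sel_E(L)_p[p]$.

\subsection{The Picard-Fuchs operator} Choose an equation $Y^2=X^3+a_4X+a_6$ and put $\omega=dX/2Y$,
$\eta=\pm X\omega$. The choice of $\omega$ identifies $\LL_K$ with $K$ and $\NN_K$ with $\Omega^1_K$. The Gauss-Manin
connection has the form $\nabla\omega=\alpha\omega+\k\eta$, $\nabla\eta=\beta\omega-\alpha\eta$, where $\k\ne0$ is the
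Kodaira-Spencer differential. The operator
\[ \PP(\phi):=(d+\alpha)\Big(\frac{d\phi-\alpha\phi}{\k}\Big)-\beta\phi \]
defines a map $\LL_K\ri\NN_K$ independent of the equation. If $z\neq 0$ and $\PP(z)=0$, a direct computation gives
\begin{equation}\label{green}
z\,\PP(\phi)=d\Big(\frac{z^2\,d(\phi/z)}{\k}\Big)\ .
\end{equation}
At a multiplicative point $E(K_v)=K_v^*/q_v^{\Z}$. For the canonical differential of the Tate curve one has
$\k=\k_v:=dq_v/q_v$ (this fixes the sign of $\eta$) and $\PP(\phi)=d(d\phi/\k_v)$. At $v\in\Sigma$ we always use this
trivialization.

At a semistable point take a minimal equation and put $e=\ord_v\k$. Then $e=-1$ in the multiplicative case, while
$\alpha,\beta,\k$ are regular in the good case. In both cases there is $c_v\in k^*$ with
\begin{equation}\label{indicial}
\PP(\tau^n)=c_v\,n(n-e-1)\,\tau^{n-e-2}d\tau+\text{higher order terms}\qquad(n\in\Z)\ .
\end{equation}
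Let $S\subset U$ be the set of points where $E$ has bad reduction or $\k$ vanishes. Both $|S|$ and the integers $e$ are
bounded in terms of $B$. Finally put
\[ \MM:=\PP(\LL(U))+\NN(U)=\{\,m\in\NN_K\mid m\in\PP(\LL_v)+\NN_v\ \text{for all}\ v\in U\,\}\ .\]

\subsection{Manin's map} In characteristic $0$, Manin's homomorphism is $M(P):=\PP(\int_0^P\omega)$. It is given by a
universal formula in the coordinates of $P$ and their first two derivatives. The formula is defined over $\Z[1/6]$ once
$\Delta$ and $\k$ are inverted. So it defines a Galois equivariant homomorphism in characteristic $p$ as well, over any
separable algebraic extension of $K$ or of $K_v$ (see \cite{Man}, \cite{Vo}, \cite{BV}). Two identities are inherited from
characteristic $0$.

On a Tate curve, the point with parameter $b$ has
\begin{equation}\label{tate}
M(b)=d\Big(\frac{db/b}{\k_v}\Big)\ .
\end{equation}
In the formal group, with parameter $w=-X/Y$ and logarithm $\sum c_nw^n/n$, one has $M(P)=\sum_{n\ge1}M_n(w)$. Here
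$M_n(w)$ is the reduction of the universal expression $\PP(c_nw^n)/n$. It is a combination of $w^n$, $w^{n-1}w'$,
$w^{n-2}w'^2$ and $w^{n-1}w''$. Being the part of degree $n$ in the expansion of Manin's formula, it has no denominators
except powers of $6$ and fixed powers of $\Delta$ and $\k$. So, for a minimal equation,
\begin{equation}\label{Mn}
\ord_vM_n(w)\ge n\ord_v(w)-c\ .
\end{equation}

\begin{lemma}\label{Manin}
In characteristic $p$, let $A$ be the Hasse invariant of $(E,\omega)$.
\begin{itemize}
\item[{\bf 1.}] $\PP(A\phi^p)=0$ for all $\phi$, and $\Car(\k/A^2)=\k$.
\item[{\bf 2.}] $E(K^{sep})$ has no $p$-torsion and the kernel of $M$ on it is $pE(K^{sep})$.
\item[{\bf 3.}] If $K'$ is a finite separable extension of some $K_v$, then $M(E(K'))\subseteq\PP(K')$.
\end{itemize}
\end{lemma}

\noindent\emph{Proof.} Embed $K^{sep}$ in $K_{v_0}^{sep}$ for some $v_0\in\Sigma$. The identities in {\bf 1} do not
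depend on the equation, and they are clear for the Tate curve, where $A=1$.

There is no $p$-torsion because $dq_{v_0}\neq0$. If $M(b)=0$, then $x=(db/b)/\k_{v_0}$ is a $p$-th power by
\eqref{tate}. Since $\Car$ fixes $\k_{v_0}$ and $x\k_{v_0}$, we get $x\in\Fp$. Hence $b$ is a power of $q_{v_0}$ times
a $p$-th power. Thus a point of $E(K^{sep})$ killed by $M$ is $pQ$ with $Q\in E(K_{v_0}^{sep})$. The point $Q$ is algebraic
over $K$ and $K^{sep}_{v_0}/K$ is separable, so $Q\in E(K^{sep})$.

By \eqref{tate}, $\Car(A\,M(P))=0$ for $P\in E(K^{sep})$. By density the same holds for $P\in E(K')$. Write
$A\,M(P)=dG$. By {\bf 1} we can change $G$ by a $p$-th power so that $\Car(G\k/A^2)=0$. Then $G\k/A^2=d(\phi/A)$ for some
$\phi\in K'$, and $M(P)=\PP(\phi)$ by \eqref{green}.$\qquad\square$

\medskip
Let $L/F$ be finite separable. By part {\bf 2} and the Hochschild-Serre spectral sequence,
\[ H^1_{fl}(L,E[p^\infty])[p]=H^1_{fl}(L,E[p])=\big(E(K^{sep})/p\big)^{Gal(K^{sep}/L)}\ .\]
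So we obtain an injective equivariant map $M:Sel_E(L)_p[p]\hookrightarrow\NN_L$. At each place $w$ its image lies in
$M(E(L_w))$.

\section{Linear equations for Selmer classes}\label{SecP}
In this section the triple is defined over $\Fq$. We put
\[ \ov H:=\NN_K/\PP(\LL(U))\ ,\qquad \ov H_v:=\NN_{K_v}/\PP(\LL_v)\ .\]
The operator $\PP$ is linear over $p$-th powers, so $\ov H_v$ is an $\ol_v^p$-module. The map
$\ov H\ri\prod_{v\in U}\ov H_v$ is injective, because a finitely generated $\ol(U)^p$-module embeds in the product of
its completions.

\subsection{Lemmas} The first lemma says that the class of $M(P)$ in $\ov H_v$ is a Frobenius-linear function of its
polar part. It is a concrete form of the relation between Hodge and conjugate filtrations studied in \cite{Ka1}.

\begin{lemma}\label{local}
Let $v\in U$. There is a $\varphi$-semilinear map $\Psi_v:\NN_{K_v}/\NN_v\ri\ov H_v$, with image killed by $\tau^{pc}$,
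such that for all $P\in E(K_v)$
\[ M(P)\in\PP(\LL_v)+\NN_v\qquad\text{and}\qquad[M(P)]=\Psi_v(M(P))\ \text{in}\ \ov H_v\ .\]
If $v\notin S$ one can take $\Psi_v=0$.
\end{lemma}

\noindent\emph{Proof.} By section \ref{bundles} we may assume semistable reduction. Take a minimal equation, let
$e=\ord_v\k$ and $e^+=\max(e,0)$. We have $\ord_vA\le e+1$. Indeed $A$ is a unit at a multiplicative point; at a good point
we use that, on the modular curve, the Hasse invariant has simple zeros \cite[12.4]{KM} and the Kodaira-Spencer map is an
isomorphism.

{\bf Step 1:} if $m\in\PP(K_v)$ and $\ord_vm\ge pe^+$, then $m\in\PP(\ol_v)$.\\
By \eqref{green}, $Am=dG$ with $G\k/A^2$ exact. Write $G=G_1+b^p$, where no exponent of $G_1$ is divisible by $p$. Then
$\ord_vG_1=\ord_v(Am)+1>0$, so $\ord_v(G_1\k/A^2)\ge\ord_vm$. Lemma \ref{Manin} gives $b\k=-\Car(G_1\k/A^2)$. Hence
\[ \ord_vb+e+1\ge(\ord_vm+1)/p>e\ ,\]
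so $b$ and $G$ are integral. Therefore $G\k/A^2$ has a primitive $\phi/A$ with $\ord_v\phi\ge e+1-\ord_vA\ge0$, and
$m=\PP(\phi)$.

{\bf Step 2:} reduction to the formal group.\\
Since $k$ is algebraically closed and $p$ is prime to the number of components, $E(K_v)=\hat E(\tau\ol_v)+pE(K_v)$. For
$P\in\hat E(\tau\ol_v)$ with parameter $w$ we have
\[ M(P)=\PP(\ell(P))+m'(P)\ ,\quad \ell(P):=\sum_{n<p}c_nw^n/n\ ,\quad m'(P):=\sum_{n\ge p}M_n(w)\ .\]
By \eqref{Mn}, $\ord_vm'(P)\ge p\ord_vw-c\ge0$, which proves the first assertion. Also $m'(P)\in\PP(K_v)$ by
Lemma \ref{Manin}. By Step 1, the class $[M(P)]=[m'(P)]$ is killed by $\tau^{pe^+}$, is a $k$-linear function of
$m'(P)$ modulo $\tau^{pe^+}$, and vanishes if $\ord_vw>e^+$. This finishes the proof when $e\le0$.

{\bf Step 3:} the case $e\ge1$.\\
The map $\ell$ identifies the group $\hat E(\tau\ol_v)/\hat E(\tau^{e+1}\ol_v)$ with $\tau\ol_v/\tau^{e+1}\ol_v$. So
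$[M(P)]$ is an additive function of $x=\sum_{i=1}^ex_i\tau^i\equiv\ell(P)$. To compute it, take for $w$ the formal
exponential of $x$ truncated in degree $e$. A monomial of degree $n$ in the $x_i$ occurring in $m'(P)$ has $n\ge p$ and a
coefficient of order at least $n-c$. Modulo $\tau^{pe}$ only degrees $p\le n<pe+c<p^2$ survive. An additive polynomial
with such monomials is a linear form in the $x_i^p$. Thus $[M(P)]$ is a $\varphi$-semilinear function of $x$.

By \eqref{indicial}, $\PP$ induces an injection $\tau\ol_v/\tau^{e+1}\ol_v\ri\NN_{K_v}/\NN_v$, and this sends $x$ to the
polar part of $M(P)$. Composing with a linear retraction we get $\Psi_v$.$\qquad\square$

\begin{lemma}\label{kernel}
Let $n\ge0$. In the space of elements of $\PP(\LL(U))$ with poles of order at most $n+1$ along $\Sigma$, the subspace
$\PP(H^0(\LL(n\Sigma)))$ has codimension at most $\delta$.
\end{lemma}

\noindent\emph{Proof.} The rule $b\mapsto Ab^p$ is a semilinear endomorphism of the sheaf $\LL$ whose image is killed by
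$\PP$. Let $\PP(\phi)$ belong to our space and let $v\in\Sigma$. By \eqref{indicial}, if the pole of $\phi$ at $v$ has
order greater than $n$, that order is divisible by $p$. Removing leading terms one at a time, we find $b_v\in\LL_{K_v}$
with $\phi-Ab_v^p\in\tau^{-n}\LL_v$. The polar parts $(b_v)_{v\in\Sigma}$ have a class in $H^1(\LL)$. Given $\delta+1$
such $\phi$'s, the class vanishes for some nontrivial linear combination $\phi$. Then there is $b\in\LL(U)$ with
$\phi-Ab^p\in H^0(\LL(n\Sigma))$.$\qquad\square$

\subsection{The equations} Let $y^p-y=f$. For $\sigma\in Gal(F^{sep}/F)$ let $\deg\sigma\in\hat\Z$ be its image in
$Gal(k/\Fq)$.

\begin{defin}\label{eigen}
Let $L/F$ be a finite abelian extension unramified outside $\Sigma$, such that $kL/K$ is cyclic of $p$-power degree and
contains $y$. Let $\mathbb F$ be a finite field of characteristic $p$, let $0\ne T\in\pi\mathbb F[[\pi]]$, and let
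$u\in\mathbb F[[\pi]]^*$ have constant term $u_0$. Assume that either $u=u_0$, or $(u-u_0)^p$ divides $T$. For $N<p$ put
$R:=\mathbb F[[\pi]]/(T^N)$. An {\em eigenvector of level} $N$ is an element $s\in Sel_E(L)_p[p]\otimes_{\Fp}R$ such that
\[ \sigma s=u^{\deg\sigma}\,e^{T(\sigma y-y)}\,s\qquad\text{for all}\ \sigma\ .\]
It is {\em primitive} if it is not divisible by $\pi$.
\end{defin}

Since $T^N=0$ and $N<p$, exponentials are finite sums and obey the usual rules. If $s$ has level $N$, then $Ts$ is a
well defined eigenvector of level $N+1$. We put $\RR:=k\otimes_{\Fp}R$ and extend $\varphi$, $\Car$, $M$, $\Psi_v$
by $R$-linearity. With $c$ large enough, let
\[ V:=H^0\Big(C_k,\NN\big(cS+\sum_{v\in\Sigma}(n_v+1)v\big)\Big)\ .\]
This space is defined over $\Fq$ and its dimension is bounded in terms of $B$.

\begin{prop}\label{equations}
There are $\varphi$-semilinear maps $\Psi_0,\dots,\Psi_c:V\ri\ov H$ and $\psi_v:V\ri k$ $(v\in\Sigma)$, depending only
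on the triple, with the following property. Let $s$ be an eigenvector of level $N<p/B$ which is divisible by $T$, and put
$m:=e^{-Ty}M(s)$. Then $m\in V\otimes_k\RR$ and
\begin{itemize}
\item[{\bf 1.}] $\varphi^r(m)=um$, where $\varphi^r$ acts on $V$ through its $\Fq$-structure;
\item[{\bf 2.}] $e^{-Tf}m\in\MM\otimes_k\RR$;
\item[{\bf 3.}] $[e^{-Tf}m]=\sum_jT^j\Psi_j(m)$ in $\ov H\otimes_k\RR$;
\item[{\bf 4.}] for each $v\in\Sigma$ there is $x_v\in\ol_v\otimes_k\RR$ with
\[ m=dx_v-Tx_v\,df\ ,\qquad T\res_v(e^{-Tf}x_v\k_v)=\psi_v(m)\ .\]
\end{itemize}
\end{prop}

\noindent\emph{Proof.} One has $\sigma m=u^{\deg\sigma}m$. This gives $m\in\NN_K\otimes_k\RR$ and {\bf 1}. The rest follows
from the factorization
\[ e^{Ty}=e^{Ty^p}e^{-Tf}\ ,\]
whose first factor commutes with $\PP$.

\subsubsection{Unramified points} Let $v\in U$ and choose a point of $kL$ above it. The completion there is $K_v$, and
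$y=y_0+y_1$ with $y_0\in k$, $y_1\in\tau\ol_v$. Since $s$ is a Selmer class, $e^{Ty}m\in M(E(K_v))\otimes R$. The space
$\PP(\LL_v)+\NN_v$ is an $\ol_v^p$-module, so Lemma \ref{local} gives {\bf 2}. In particular the poles of $m$ on $U$ are
bounded by $cS$. The same lemma gives
\[ e^{Ty_0^p}e^{Ty_1^p}\,[e^{-Tf}m]=\Psi_v(e^{Ty_0}e^{Ty_1}m)=e^{Ty_0^p}\,\Psi_v(e^{Ty_1}m)\ ,\]
that is, $[e^{-Tf}m]=e^{-Ty_1^p}\Psi_v(e^{Ty_1}m)$ in $\ov H_v\otimes_k\RR$. Now $\Psi_v$ only sees polar parts and its
image is killed by $\tau^{pc}$. So both exponentials on the right can be truncated in bounded degree. We collect these
identities over $v\in U$ and apply a $k$-linear retraction of $\prod\ov H_v$ onto $\ov H$. This proves {\bf 3}.

\subsubsection{Ramified points} Let $v\in\Sigma$. It is totally ramified in $kL/K$; call $K'$ the completion of $kL$
above it. Let $\g$ be a generator of $Gal(K'/K_v)$ with $\g y=y+1$. The rule $b\mapsto(db/b)/\k_v$ is an equivariant map
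$E(K')/p\ri K'/\Fp$. Write $s=Ts_1$ and lift the image of $s_1$ to $\xi_1\in K'\otimes R$. Then $\xi:=T\xi_1$ satisfies
$\g\xi-e^T\xi\in TR$. As $1-e^T$ generates $TR$, after changing $\xi$ by an element of $R$ we have
\[ \g\xi=e^T\xi\ ,\qquad d\xi=M(s)\ ,\qquad\Car(\xi\k_v)=\xi\k_v\ .\]
So $x_v:=e^{-Ty}\xi$ lies in $K_v\otimes_k\RR$. Since $dy=-df$,
\[ m=dx_v-Tx_v\,df\ ,\qquad\Car(e^{-Tf}x_v\k_v)=x_v\k_v\ .\]
If $x_v$ had a pole of order $n>0$, the second equation would give $pn\le n+(N-1)n_v$, against $N<p/B$. So $x_v$ is
integral and $m$ has a pole of order at most $n_v+1$. Taking residues,
$\res_v(e^{-Tf}x_v\k_v)=\varphi(\res_v(x_v\k_v))$. Finally $\res_v(m/f)=Tn_v\,x_v(v)$. So {\bf 4} holds with
$\psi_v(m):=\varphi\big(n_v^{-1}\ord_v(q_v)\res_v(m/f)\big)$.$\qquad\square$

\section{Exponential periods}\label{SecZero}
In this section triples are defined over $\C$ and $T$ is an indeterminate. A subscript $T$ on $\LL(U)$ or $\NN(U)$
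denotes $\otimes\,\C(T)$.

\subsection{The differential module} Put $\PP_T:=e^{Tf}\PP e^{-Tf}$ and $\MM_T:=\PP_T(\LL(U)_T)+\NN(U)_T$. Define
\[ H:=\MM/\PP(\LL(U))\ ,\qquad W:=\MM_T/\PP_T(\LL(U)_T)\ .\]
The operator $\partial_T-f$ commutes with $\PP_T$, so it makes $W$ a differential module over $\C(T)$.

Let $\mathbb V$ be the local system given by the $H^1$ of the fibres of $E$. On $U-S$ the operator $\PP_T$ computes the de
Rham cohomology of $\mathbb V$ twisted by $e^{-Tf}$. By \eqref{indicial} and section \ref{bundles}, for $v\in U$ we have
$\NN_v\subseteq\PP(\LL_v)$, and every solution of $\PP$ in $\LL_{K_v}$ lies in $\LL_v$. It follows that $W$ is the space of
those classes on $U-S$ which are trivial over $K_v$ for all $v\in S$. In other words it is the twisted $H^1$ on $U$ of the
middle extension of $\mathbb V$. Since $f:U\ri\mathbb A^1$ is finite, {\em $W$ is the generic fibre of the Fourier transform
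of the middle extension of $f_*\mathbb V$}. The Euler-Poincar\'e formula gives
\begin{equation}\label{dimW}
\dim W=4g-4+\deg\n+|\Sigma|+2\deg f\ge\deg\n-1\ .
\end{equation}
In the same way $H$ is the untwisted $H^1$, and it is finite dimensional.

\begin{lemma}\label{count}
The space $V_T:=\MM_T\cap(V\otimes\C(T))$ injects into $W$, and
\[ \dim V_T\le\dim H+\deg f-\delta\ .\]
\end{lemma}

\noindent\emph{Proof.} At $v\in\Sigma$ the operator $\PP_T$ lowers orders by exactly $2n_v+1$. So
$\PP_T(\phi)\in V\otimes\C(T)$ forces $\phi\in H^0(\LL)\otimes\C(T)=0$.

An element $m$ lies in $\MM_T$ if and only if $e^{-T(f-f(v))}m$ has the polar part of an element of $\PP(\LL_v)$, for all
$v\in U$. These are linear conditions with coefficients in $\C[T]$. Specializing at $T=0$ we get
$\dim V_T\le\dim(\MM\cap V)$.

For an effective divisor $D$ supported on $\Sigma$, let $\MM(D)\subset\MM$ consist of the elements whose poles along
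$\Sigma$ are bounded by $D+\Sigma$. By \eqref{indicial}, $\PP$ raises the order of a pole at $\Sigma$ by exactly one; in
particular it is injective on $\LL(U)$. So for large $D$
\[ \dim\MM(D)=\dim H+\dim H^0(\LL(D))=\dim H+\deg D-\delta\ .\]
As $H^1(\NN)=0$, every polar part along $\Sigma$ occurs in $\NN(U)\subseteq\MM$. Hence
$\dim\MM(D)=\dim H+\deg D-\delta$ for all $D\ge0$. Take $D=\sum n_vv$.$\qquad\square$

\subsection{Solutions} Let $\K$ be the field obtained from $\C((T))$ by adjoining $\log T$ and the $T^{1/n_v}$. A
{\em solution} is a $\C(T)$-linear map $\g:W\ri\K$ with $\g\circ(\partial_T-f)=\partial_T\circ\g$. Let $\Sol$ be the
$\C$-vector space of solutions. We construct two kinds.

For $m\in\MM_T$ one has $e^{-Tf}m\in\MM((T))$. So each $\Lambda\in H^*$ gives a solution
$\g_\Lambda(m):=\Lambda(e^{-Tf}m)$.

Let $v\in\Sigma$, $n=n_v$ and $z=f^{1/n}$, so that $K_v=\C((1/z))$. For $0\le j<n$, $a\in\Z$ and $\epsilon\in\{0,1\}$ put
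\[ I_j\Big(z^a(\log z)^\epsilon\,\frac{dz}z\Big):=\Big(\frac d{ds}\Big)^{\epsilon}\,
\frac{(-T)^{-s/n}}{\Gamma(1-s/n)}\bigg|_{s=a}\quad\text{if}\ a\equiv j\!\!\pmod n\ ,\]
and let it be zero otherwise. These are Hankel's integrals. They tend $T$-adically to zero as $a\ri-\infty$, so $I_j$
extends to Laurent series in $1/z$. The functional equation of $\Gamma$ gives
\[ I_j(dx-Tx\,df)=0\ ,\qquad\partial_T\circ I_j=I_j\circ(\partial_T-f)\ .\]
Moreover $I_0(m)=-\res_v(e^{-Tf}m)$ when $m$ has no logarithm. Define
\[ \g_{v,j}(m):=I_j(m)\quad(j\ne0)\ ,\qquad\g_{v,0}(m):=I_0(m\log q_v)\ .\]
Integrating by parts, we find that $m=dx-Tx\,df$ implies
\begin{equation}\label{parts}
\g_{v,j}(m)=0\quad(j\neq0)\ ,\qquad\g_{v,0}(m)=\res_v(e^{-Tf}x\k_v)\ .
\end{equation}
For $m=\PP_T(\phi)$ this applies with $x\k_v=d\phi-T\phi\,df$, and the residue vanishes. So all the $\g_{v,j}$ are solutions.

\begin{lemma}\label{indep}
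The $\g_{v,j}$ and the $\g_\Lambda$, with $\Lambda$ running through a basis of $H^*$, are linearly independent.
\end{lemma}

\noindent\emph{Proof.} Take a section $m$ of $\NN$ with polar part $z^jdz/z$ at $v$ and no other pole. Then
$\g_{v,j}(m)$ contains the term $T^{-j/n_v}$ if $j\ne0$, and the term $T^0\log T$ if $j=0$. No other solution in the list
has this term in its value at $m$. So a linear relation cannot involve the $\g_{v,j}$. For $m\in\NN(U)$ the constant term
of $\g_\Lambda(m)$ is $\Lambda(m)$, and $\NN(U)$ surjects onto $H$.$\qquad\square$

\subsection{The Galois group} We use the following facts on Fourier transforms (\cite{Mal}, \cite[Chapter 2]{Ka2},
\cite{Sa}). Let $\mathbb G$ be an irreducible local system of rank at least $2$ on a dense open subset of $\mathbb A^1$.
The Fourier transform of the regular holonomic module attached to its middle extension restricts to an irreducible
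connection on $\mathbb G_m$, which determines $\mathbb G$. This connection has slopes at most $1$ at $\infty$ and a regular
singularity at $0$. If $\theta$ is its monodromy at $0$, then $\theta$ acts on the image of $\theta-1$ as the monodromy of
$\mathbb G$ at $\infty$. Translating $\mathbb G$ corresponds to tensoring with some $e^{aT}$. Dualizing $\mathbb G$ and
pulling it back by $x\mapsto-x$ corresponds to dualizing.

We also need two results on a semisimple Lie algebra $\lie$ acting faithfully and irreducibly on a complex vector space
$\Sol$. In each of the following cases $\lie$ is $\mathfrak{sl}(\Sol)$, $\mathfrak{so}(\Sol)$ or $\mathfrak{sp}(\Sol)$:
\begin{itemize}
\item $\lie$ contains $diag(1,0,\dots,0,-1)$ (Kostant; see \cite[Chapter 1]{Ka2});
\item $\lie$ is simple and contains a nonzero operator of rank at most $\rho$, where $\dim\Sol>72\rho^2$
(Zarhin \cite{Za}; see also \cite[section 1.4]{Ka3} and \cite[section 7]{GS}).
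\end{itemize}

Finally, two non-isotrivial elliptic curves over a complex function field are isogenous if their local systems are
isomorphic. Indeed the homomorphisms between the local systems form a Hodge structure of rank one and weight zero
\cite[section 4.4]{De}.

\begin{prop}\label{group}
Let $(C_i,E_i,f_i)$, $0\le i<r$, be admissible triples over $\C$, with modules $W_i$ and solution spaces $\Sol_i$. Let $G$
be the differential Galois group of $\bigoplus W_i$ and $\lie$ the derived algebra of $Lie\,G$.
\begin{itemize}
\item[{\bf 1.}] $\dim\Sol_i=\dim W_i$, and $\lie$ acts on $\Sol_i$ as $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$.
\item[{\bf 2.}] The operator $\nu=d/d\log T$ belongs to $\lie$, and $\nu^2\ne0$ on each $\Sol_i$.
\item[{\bf 3.}] If $\Sol_i^*\simeq\Sol_j$ as $\lie$-modules, the $i$-th and $j$-th triples are opposite.
\end{itemize}
\end{prop}

\noindent\emph{Proof.} The local system $f_*\mathbb V$ is semisimple. Its endomorphisms are the sum, over the components
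of $f(x)=f(x')$, of the homomorphisms between the two pull-backs of $\mathbb V$. So it is irreducible by
Definition \ref{defsym}(i). Hence each $W_i$ is irreducible and $G$ is reductive.

The monodromy of $f_*\mathbb V$ at $\infty$ has one Jordan block of size $2$ with eigenvalue $\zeta$ for each $v\in\Sigma$
and each $\zeta$ with $\zeta^{n_v}=1$. Therefore $W$ has a full set of solutions in $\K$, and the monodromy $\theta\in G$ at
$0$ has these properties on $\Sol$:
\begin{itemize}
\item[($*$)] $\theta-1$ has rank $\rho:=2\deg f$; there are $|\Sigma|$ Jordan blocks of size $3$, all with eigenvalue $1$;
the other blocks are smaller.
\end{itemize}
The logarithm of the unipotent part of $\theta$ is $2\pi i\,\nu$. This proves {\bf 2}.

For {\bf 1} we may take $r=1$. The group $G/G^0$ belongs to a finite \'etale cover of $\mathbb G_m$, so it is generated by
$\theta$. If $\Sol$ were reducible under $G^0$, by Clifford theory $\theta$ would permute cyclically $l\ge2$ summands. It
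would then be conjugate to $e^{2\pi i/l}\theta$, against ($*$). So $\lie$ acts irreducibly.

If $\deg f=1$, then $\nu$ has a single nontrivial block, of size $3$. By the Jacobson-Morozov theorem $\lie$ contains
$diag(1,0,\dots,0,-1)$, and Kostant's theorem applies.

Otherwise $\dim\Sol>72\rho^2$ by \eqref{dimW}, and $\rk\nu\le\rho$. It is enough to show that $\lie$ is simple. Decompose
$\Sol=\bigotimes\Sol^a$ according to the simple factors of $\lie$. If $\nu$ has a nonzero component in the $a$-th factor,
then $\rho\ge\rk\nu\ge\dim\Sol/\dim\Sol^a$. Two such factors would give $\dim\Sol\le\rho^2$, so there is only one. We get a
$G$-stable decomposition $\Sol=\Sol^1\otimes\Sol^2$ with $\dim\Sol^2\le\rho$, and $\theta=\theta^1\otimes\theta^2$. If
$\theta^2$ were not scalar, we would have $\rho=\rk(\theta-1)\ge\dim\Sol^1$, which is again impossible. So $End(\Sol^2)$
corresponds to a semisimple connection on $\mathbb A^1$ with slopes at most $1$. An irreducible connection of this kind has
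rank one: after a twist by some $e^{aT}$ its irregularity is less than its rank, so its Euler characteristic is positive and
it has a horizontal section. Thus $\lie$ acts trivially on $End(\Sol^2)$, and $\dim\Sol^2=1$.

In {\bf 3}, the line $Hom_\lie(\Sol_j,\Sol_i^*)$ is stable under $G$. So $W_i^*$ is the twist of $W_j$ by a connection of
rank one on $\mathbb G_m$, regular at $0$ and of slope at most $1$ at $\infty$. Such a connection has the form $T^be^{aT}$,
and $b\in\Z$ by ($*$). Hence $(-f_i)_*\mathbb V_i\simeq(f_j-a')_*\mathbb V_j$ for some $a'$. The two local systems are then
isomorphic on a component of $f_i(x)+f_j(x')=a'$.$\qquad\square$

\subsection{The determinant} Keep the triples of Proposition \ref{group}. For each $i$ suppose given a subspace
$\Sol_i'\subseteq\Sol_i$ killed by $\nu^2$, with $\dim\Sol'_i=\dim V_{i,T}$. Suppose also given $\C(T)$-linear forms
$\psi_\g$ on $V_{i+1,T}$ (indices modulo $r$), for $\g$ in a basis of $\Sol_i'$. Consider the square system
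\begin{equation}\label{system}
\g(m_i)=\psi_\g(m_{i+1})\qquad(0\le i<r)\ ,\qquad m_r:=u\,m_0\ ,
\end{equation}
in the unknowns $m_i\in V_{i,T}\otimes\K$. Let $\mathcal D(u)\in\K[u]$ be its determinant.

\begin{prop}\label{det} Let $u\in\C$.
\begin{itemize}
\item[{\bf 1.}] If no two of the triples, equal or distinct, are opposite, then $\mathcal D(u)\ne0$.
\item[{\bf 2.}] If $r=1$, the solutions of \eqref{system} form a space of dimension at most $1$.
\end{itemize}
\end{prop}

\noindent\emph{Proof.} An element $h\in G$ fixes $\C(T)$ and sends the period $\g(m)$ to $(h\g)(m)$. So the rank of the
system does not change if each $\g$ on the left of \eqref{system} is replaced by $h\g$, the right side being kept. We also
use that the pairing of $\Sol_i\otimes\K$ with $W_i\otimes\K$ is perfect.

{\bf 1.} By Proposition \ref{group}, $\lie$ acts on each $\Sol_i$ through one simple factor, isomorphic to
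$\mathfrak{sl}(\Sol_i)$. If the same factor acts on $\Sol_i$ and $\Sol_j$, these modules are isomorphic, since they are not
dual. The isomorphism respects the proper subspaces $Ker\,\nu^2$. So there is a cocharacter $h(x)$ of $G$ which acts on each
$Ker\,\nu^2\subset\Sol_i$, hence on each $\Sol_i'$, by a positive power of $x$.

If $\mathcal D(u)=0$, the determinant of the system modified by $h(x)$ vanishes identically in $x$. Its leading coefficient
is the product of the determinants of the pairings $\Sol'_i\times V_{i,T}\ri\K$. So one of these pairings is degenerate, and
it stays so when $\Sol_i'$ is replaced by $h\Sol_i'$. But $G$ is transitive on subspaces of $\Sol_i$ of a given dimension,
and some subspace of this dimension pairs perfectly with $V_{i,T}\subseteq W_i$. This is a contradiction.

{\bf 2.} If the matrix is singular, take $\g\neq0$ in its left kernel, a subspace of $\Sol'\otimes\K$. Let $m$ be a
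solution. Since the rank is constant along $G$, differentiation at the identity gives $(\xi\g)(m)=0$ for all $\xi\in\lie$.
For $\mathfrak{sl}$, $\mathfrak{so}$ and $\mathfrak{sp}$ the vectors $\xi\g$ span a subspace of codimension at most $1$ in
$\Sol\otimes\K$.$\qquad\square$

\section{The main theorem}\label{SecMain}

\subsection{Going to the limit}

\begin{prop}\label{key}
For every $B$ there are $N$ and $p_0>N+1$ such that the following holds for every admissible triple of size at most $B$ in
characteristic $p\ge p_0$.
\begin{itemize}
\item[{\bf 1.}] If the triple is asymmetric, there is no primitive eigenvector of level $N$.
\item[{\bf 2.}] If $q=p$, $\mathbb F=\Fp$ and $u=1$, any two eigenvectors of level $N$ (for the same $L$ and $T$) are linearly
dependent modulo $\pi$.
\end{itemize}
\end{prop}

\noindent\emph{Proof.} Suppose that {\bf 1} fails. Then for every $N$ there is a counterexample $s$ of level $N$ in some
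characteristic $p>N^2$. Put $m:=e^{-Ty}M(Ts)$ and let $m_i\in V_i\otimes\RR$ be its conjugate by $\varphi^i$.
Proposition \ref{equations} applies to $m$, and we conjugate its conclusions by $\varphi^i$. A semilinear function of $m_i$ is
a linear function of $m_{i+1}$, and $m_r=um_0$. So the equations are now $\RR$-linear in $m_0,\dots,m_{r-1}$ and the
conjugates of the $x_v$. An embedding $\mathbb F\ri k$ gives a projection $\RR\ri k[[\pi]]/(T^{N+1})$. Since $M$ is injective,
we can choose it so that the image of $m_0$ is not divisible by $\pi T$. We apply this projection to everything.

\subsubsection{The ultraproduct} Fix a nonprincipal ultrafilter on the set of $N$'s. The ultraproduct of the fields $k$ is
isomorphic to $\C$. The triples $(C_i,E_i,f_i)$ have bounded size, so they define triples over $\C$ with the same numerical
invariants. The spaces $V_i$ pass to the limit, and so do Laurent expansions, coefficient by coefficient. A curve linking two
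of the limit triples is described, together with its isogeny, by finitely many equations. By \L o\'s's theorem it would exist
for almost all $N$. So the limit triples are admissible and no two of them are opposite.

Let $\ol$ be the $T$-adic completion of the ultraproduct of the rings $k[[\pi]]$. It is a valuation ring containing
$\C[[T]]$, with fraction field $\Omega=\ol[1/T]$. We obtain $u\in\ol$ and $m_i\in V_i\otimes\ol$, with $m_0\neq0$. Either
$u\in\C$, or $u-u_0$ is a nonzero nonunit all of whose powers divide $T$. In the second case $u$ is transcendental over
$\C((T))$, because the terms of a polynomial in $u-u_0$ have distinct valuations.

Modulo a fixed power of $T$, each equation of Proposition \ref{equations} (each Laurent coefficient, in part {\bf 4}) has
boundedly many terms. So the equations hold in the limit modulo every power of $T$. Part {\bf 2} of that proposition says that
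$m_i\in V_{i,T}\otimes_{\C(T)}\Omega$.

\subsubsection{Counting equations} Fix $i$ and drop it from the notation for spaces. The complex space $H$ maps to the
ultraproduct of the spaces $\ov H$. By Lemma \ref{kernel} the kernel $H_0$ of this map has dimension at most $\delta$. Every
$\Lambda\in H^*$ which kills $H_0$ extends to a linear form on that ultraproduct. Applying it to part {\bf 3} of
Proposition \ref{equations}, we get
\[ \g_\Lambda(m_i)=\psi_{\g_\Lambda}(m_{i+1}) \]
for a linear form $\psi_{\g_\Lambda}$ with coefficients in $\C[T]$.

By $T$-adic continuity \eqref{parts} holds for series with coefficients in $\ol$. So part {\bf 4} gives $\g_{v,j}(m_i)=0$ for
$j\ne0$, and expresses $\g_{v,0}(m_i)$ as $T^{-1}$ times a $\C$-linear form in $m_{i+1}$.

By Lemmas \ref{indep} and \ref{count} we have found at least
\[ \dim H-\delta+\deg f\ \ge\ \dim V_T \]
independent solutions. All of them are killed by $\nu^2$. Keep exactly $\dim V_T$ of them. Then $(m_i)$ is a nonzero
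solution of a system \eqref{system}, with values in $\Omega\otimes_{\C((T))}\K$.

\subsubsection{Conclusion} If $u\in\C$, then $\mathcal D(u)\in\K^*$ by Proposition \ref{det}. If $u$ is transcendental, the
same proposition shows that $\mathcal D(u)$ is a nonzero element of the domain $\C((T))(u)\otimes_{\C((T))}\K$, over which
$\Omega\otimes_{\C((T))}\K$ is free. In both cases $\mathcal D(u)$ is not a zero divisor. So $m_0=0$, a contradiction.

If {\bf 2} fails, we run the same argument for two eigenvectors at once, with $r=1$ and $u=1$. The two vectors $m/T$ are
defined over $\Fp$ and independent modulo $\pi$, so they remain independent over $k$. Their limits are two solutions of one
system \eqref{system}, independent over $\Omega$. This contradicts part {\bf 2} of Proposition \ref{det}.$\qquad\square$

\subsection{The theorem}

\begin{thm}\label{Main}
For every $B$ there are $p_0$ and $\lambda_0$ with the following property. Let $(C,E,f)$ be an admissible triple over $\Fq$,
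of size at most $B$ and characteristic $p\ge p_0$. Let $\F_1=\bigcup F_n$ be any $\Zp$-extension of $F$, unramified outside
the poles of $f$, with first layer $y^p-y=f$. If the triple is asymmetric, then:
\begin{itemize}
\item[{\bf 1.}] $\dim_{\Fp}Sel_E(F_n)_p[p]\le\lambda_0$ for all $n$; hence $Sel_E(\F_1)_p$ is cotorsion, with $\mu=0$ and
$\lambda\le\lambda_0$;
\item[{\bf 2.}] $E(k\F_1)=E(kF)$ and $E(\F_1)=E(F)$;
\item[{\bf 3.}] $L(E,\chi,s)\neq0$ whenever $\chi$ is a nontrivial finite order character of $Gal(\F_1/F)$ and $q^{1-s}$ is a
root of unity.
\end{itemize}
If $q=p$ then, even if the triple is not asymmetric, each nontrivial character of $Gal(F_n/F)$ occurs at most once in
$T_pSel_E(F_n)_p\otimes\ov\Q_p$.
\end{thm}

\noindent\emph{Proof.} Let $N$ be as in Proposition \ref{key}. Let $\g$ be a generator of
$Gal(F_n/F)=Gal(kF_n/K)$ with $\g y=y+1$.

\subsubsection{The Iwasawa invariants} A Jordan block of size at least $N$ for $\g$ on $Sel_E(F_n)_p[p]$ would give a primitive
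eigenvector of level $N$, with $\mathbb F=\Fp$, $T=\pi$ and $u=1$. So all blocks have size less than $N$. The number of blocks
is the dimension of the space of invariants. An invariant class $s$ is an eigenvector of level $1$, and
Proposition \ref{equations} applied to $Ts$ shows that $M(s)$ is an $\Fq$-rational element of $V$. Hence
$\dim Sel_E(F_n)_p[p]\le Nr\dim V$, which is bounded by some $\lambda_0$. The same bound holds over $\F_1$. So the dual of
$Sel_E(\F_1)_p$ is generated over $\Zp$ by $\lambda_0$ elements.

\subsubsection{Characters} Let $\chi$ have order $p^n>1$ and let $\zeta^l=1$. Put $L:=\mathbb F_{q^l}F_n$. We claim that the
character $\psi:=\chi\cdot\zeta^{\deg}$ does not occur in $T_pSel_E(L)_p\otimes\ov\Q_p$.

Suppose that it does, and let $O:=\Zp[\chi,\zeta]$. Then $T_pSel_E(L)_p\otimes O$ contains a $\psi$-eigenvector which is not
divisible by a uniformizer. Put $T_0:=\chi(\g)-1$. Since $T_0^{p-1}$ divides $p$, the ring $O/(T_0^N)$ has the form
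$\mathbb F[[\pi]]/(T^N)$ with $e^T=1+T_0$. In this ring $\chi(\sigma)=e^{T(\sigma y-y)}$.

Write $\zeta=u_0\zeta'$, with $u_0$ of order prime to $p$ and $\zeta'$ of $p$-power order. If the order of $\zeta'$ exceeds
$p^n$, then $(\zeta-u_0)^p$ divides $T$, and we take $u=\zeta$. Otherwise $\zeta'$ reduces to $e^{aT}$ with $a\in\Fp$. In that
case we add to $f$ an element of $\Fq$ of trace $a$, and take $u=u_0$. Either way, reduction gives a primitive eigenvector of
level $N$, against Proposition \ref{key}. This proves the claim.

If $q=p$ and $\chi$ occurs twice, the same reduction gives two eigenvectors which are independent modulo $\pi$. This contradicts
part {\bf 2} of Proposition \ref{key} and proves the last assertion of the theorem.

\subsubsection{Points and $L$-values} Let $P\in E(\mathbb F_{q^l}F_n)$. By the claim, $\g P-P$ is a torsion point. Its order is
prime to $p$ by Lemma \ref{Manin}, so by the Tate parametrization it generates an extension of $K$ which is tame along $\Sigma$.
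As $kF_n/K$ is totally and wildly ramified there, $\g P-P\in E(K)$. Then $p^n(\g P-P)=(\g^{p^n}-1)P=0$, so $\g P=P$.
This proves {\bf 2}.

Let $A_\psi$ be the isogeny factor of the Weil restriction $Res_{L/F}E$ whose $L$-function is the product of the $L(E,\psi',s)$,
for $\psi'$ conjugate to $\psi$ over $\Q$. By the claim its $p^\infty$-Selmer group is finite. Kato and Trihan \cite{KT} proved
that an abelian variety over $F$ satisfies the Birch and Swinnerton-Dyer conjecture if one primary part of its Tate-Shafarevich
group is finite. So $L(A_\psi,1)\neq0$, which gives {\bf 3}.$\qquad\square$

\medskip
Theorem \ref{ThmIntr} is the case $C=\mathbb P^1$, $q=p$, $f=t$.

\begin{rem}
{\em In the asymmetric case the proof shows that $Sel_E(F_n)_p$ and $Sel_E(F)_p$ have the same corank. By \cite{KT}, if $E$
satisfies the Birch and Swinnerton-Dyer conjecture over $F$, it does so over every $F_n$.}
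\end{rem}

\subsection{$\Z_p^d$-extensions} \emph{Proof of Theorem \ref{ThmIntr2}.} Every nontrivial finite order character of
$Gal(\F_d/F)$ factors through a $\Zp$-subextension. The first layer of this is $y^p-y=f$, for a nonconstant $f\in\Fp[t]$ of
degree at most $d$. We check that $(\mathbb P^1,E,f)$ is admissible and asymmetric.

Let $J\subset k$ be the set of finite poles of $j(E)$ and $J_0\subseteq J$ the Galois orbit of size $l$. If a curve links $E$ to
itself and $(x,x')$ is a finite point on it, then $x\in J$ if and only if $x'\in J$. Let $x\in J_0$. Since $l>d$ is prime,
$f(x)$ has degree $l$ over $\Fp$ and $f'(x)\ne0$. So $f$ is injective on $J_0$, and $f(J_0)$ is the set of elements of degree
$l$ in $f(J)$.

A component of $f(x)=f(x')$ other than the diagonal contains a point $(x,x')$ with $x\in J_0$. Here $x'\ne x$, because
$f'(x)\neq0$. Then $x'\notin J$, so the component does not link $E$ to itself.

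If a component of $f(x)+f(x')=a$ did, we would have $f(J)=a-f(J)$. Summing the elements of this set gives $a\in\Fp$. Then
$z\mapsto a-z$ preserves $f(J_0)$, which has odd cardinality. So $a/2\in f(J_0)$, which is absurd.

Theorem \ref{Main} now gives the statement on $L$-values. It also shows that $\sigma P-P$ is torsion for all $P\in E(\F_d)$ and
$\sigma\in Gal(\F_d/F)$. As in its proof, this implies $\sigma P=P$.$\qquad\square$

\medskip
For an example take $j=t^{l+1}/Q(t)$, with $Q$ irreducible of prime degree $l\ge300d^2$, and the curve
$Y^2+XY=X^3-(36X+1)/(j-1728)$.

\subsection{Symmetric curves}\label{example} The hypothesis in part {\bf 1} of Theorem \ref{ThmIntr} cannot be dropped.
Over $F_0=\Fp(x)$ consider the curve
\[ Y^2+(1-x)XY-xY=X^3-xX^2\ .\]
It is semistable, with bad reduction at $\infty$ and at the zeros of $x(x^2-11x-1)$. Let $E$ be its pull-back to $F=\Fp(t)$ by
$x=1+bt^2$, where $11b$ is not a square modulo $p$. The tower $\F^{(1)}$ is dihedral over $F_0$. For a nontrivial character
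$\chi$ of $Gal(\F^{(1)}/F)$, the induced representation $Ind\,\chi$ is orthogonal, and it is irreducible at $\infty$. By the
local formulas for root numbers at good and multiplicative places (as in \cite{Ro2}), the sign of $L(E,\chi,s)$ is $-1$ raised
to the number of finite bad places of $F_0$ which are inert in $F$. This sign is the Legendre symbol of $11b$. So
$L(E,\chi,1)=0$ for every $\chi\ne1$.

By \cite{KT}, every such $\chi$ occurs in the Selmer group. For large $p$ it occurs exactly once, by Theorem \ref{Main}. Thus the
bound in part {\bf 2} of Theorem \ref{ThmIntr} is an equality for all $n$.

\begin{thebibliography}{TTT}

\bibitem[BL]{BL} A. Bandini, I. Longhi, \emph{Control theorems for elliptic curves over function fields},
Int. J. Number Theory {\bf 5} (2009); arXiv:math/0604249.

\bibitem[Br]{Br} F. Breuer, \emph{Higher Heegner points on elliptic curves over function fields},
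J. Number Theory {\bf 104} (2004).

\bibitem[BV]{BV} A. Buium, J.F. Voloch, \emph{Reduction of the Manin map modulo $p$},
J. Reine Angew. Math. {\bf 460} (1995).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES {\bf 40} (1971).

\bibitem[El]{El} J.S. Ellenberg, \emph{Selmer groups and Mordell-Weil groups of elliptic curves over towers of
function fields}, Compos. Math. {\bf 142} (2006).

\bibitem[Gr]{Gr} \emph{On Greenberg's conjecture for elliptic curves}, preprint, arXiv:2612.29268 (2026).

\bibitem[GS]{GS} R.M. Guralnick, J. Saxl, \emph{Generation of finite almost simple groups by conjugates},
J. Algebra {\bf 268} (2003).

\bibitem[Kat]{Kat} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms},
Ast\'erisque {\bf 295} (2004).

\bibitem[KT]{KT} K. Kato, F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$},
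Invent. Math. {\bf 153} (2003).

\bibitem[Ka1]{Ka1} N.M. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge
filtration)}, Invent. Math. {\bf 18} (1972).

\bibitem[Ka2]{Ka2} N.M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies {\bf 124},
Princeton, 1990.

\bibitem[Ka3]{Ka3} N.M. Katz, \emph{Twisted $L$-functions and monodromy}, Ann. of Math. Studies {\bf 150},
Princeton, 2002.

\bibitem[KM]{KM} N.M. Katz, B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies {\bf 108},
Princeton, 1985.

\bibitem[Mal]{Mal} B. Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux},
Progr. Math. {\bf 96}, Birkh\"auser, 1991.

\bibitem[Man]{Man} Yu.I. Manin, \emph{Rational points on algebraic curves over function fields},
Izv. Akad. Nauk SSSR Ser. Mat. {\bf 27} (1963).

\bibitem[Maz]{Maz} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields},
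Invent. Math. {\bf 18} (1972).

\bibitem[OT]{OT} T. Ochiai, F. Trihan, \emph{On the Selmer groups of abelian varieties over function fields of
characteristic $p>0$}, Math. Proc. Cambridge Philos. Soc. {\bf 146} (2009).

\bibitem[PU]{PU} R. Pries, D. Ulmer, \emph{Arithmetic of abelian varieties in Artin-Schreier extensions},
Trans. Amer. Math. Soc. {\bf 368} (2016).

\bibitem[Ro1]{Ro1} D.E. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers},
Invent. Math. {\bf 75} (1984).

\bibitem[Ro2]{Ro2} D.E. Rohrlich, \emph{Galois theory, elliptic curves, and root numbers},
Compositio Math. {\bf 100} (1996).

\bibitem[Sa]{Sa} C. Sabbah, \emph{An explicit stationary phase formula for the local formal Fourier-Laplace transform},
Contemp. Math. {\bf 474} (2008).

\bibitem[St]{St} P.F. Stiller, \emph{The Picard numbers of elliptic surfaces with many symmetries},
Pacific J. Math. {\bf 128} (1987).

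\bibitem[Ta1]{Ta1} K.-S. Tan, \emph{A generalized Mazur's theorem and its applications},
Trans. Amer. Math. Soc. {\bf 362} (2010).

\bibitem[Ta2]{Ta2} K.-S. Tan, \emph{$p$-adic $L$-functions for elliptic curves over global function fields},
preprint, arXiv:2603.10576 (2026).

\bibitem[TTT]{TTT} K.-S. Tan, F. Trihan, K.-W. Tsoi, \emph{Iwasawa Main Conjecture for ordinary semistable elliptic
curves over global function fields}, preprint, arXiv:2603.11615 (2026).

\bibitem[Ul]{Ul} D. Ulmer, \emph{$p$-descent in characteristic $p$}, Duke Math. J. {\bf 62} (1991).

\bibitem[Vo]{Vo} J.F. Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$},
Compositio Math. {\bf 74} (1990).

\bibitem[Za]{Za} Yu.G. Zarhin, \emph{Linear simple Lie algebras and ranks of operators},
The Grothendieck Festschrift III, Progr. Math. {\bf 88}, Birkh\"auser, 1990.

\end{thebibliography}

\end{document}
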